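\documentclass[12pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem-no-number}{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{obs}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfD}{{\sf D}}
\newcommand{\Geod}{\textup{Geod}}
\newcommand{\Isom}{\textup{Isom}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\CAT}{\textup{CAT}}
\newcommand{\lims}{\varlimsup}
\newcommand{\hcrit}{h_{\textup{crit}}}
\newcommand{\htop}{h_{\textup{top}}}
\newcommand{\hinv}{h_{\textup{inv-top}}}

\title[A short proof of Otal-Peign\'e's Theorem]{A short proof of Otal-Peign\'e's Theorem for Gromov-hyperbolic spaces}
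\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cavallucci: for a discrete, non-elementary group of isometries of a proper, geodesic, line-convex, Gromov-hyperbolic space, the quotient geodesic flow has topological entropy equal to the critical exponent. The proof consists of two counting arguments and uses neither measures nor fractal dimensions. It also removes two hypotheses of the original statement: the group may have arbitrary torsion, and no entropy is assumed to be finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In negative curvature, the dynamical complexity of the geodesic flow is governed by the growth of the fundamental group. For a discrete group $\Gamma$ of isometries of a proper metric space $(\X,\sfd)$ with basepoint $x$, this growth is measured by the \emph{critical exponent}
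\[
\hcrit(\X;\Gamma):=\lims_{R\to+\infty}\frac1R\log\#\big(\Gamma x\cap B(x,R)\big)\in[0,+\infty].
\]
Manning \cite{Man79} identified it with the topological entropy of the geodesic flow for closed manifolds of non-positive curvature, and Ricks \cite{Ric21} treated compact, geodesically complete, locally $\CAT(0)$ spaces. For non-compact manifolds of pinched negative curvature the equality is due to Otal and Peign\'e \cite{OP04}; see \cite{PPS15} for groups with torsion.

For a general $\X$ one considers the space $\Geod(\X)$ of geodesic lines, with the flow $\Phi_t\gamma=\gamma(\cdot+t)$, and the induced flow $\bar\Phi_t$ on $\Gamma\backslash\Geod(\X)$. The space $\X$ is \emph{line-convex} if $t\mapsto\sfd(\gamma(t),\gamma'(t))$ is convex whenever $\gamma,\gamma'\in\Geod(\X)$. The main result of \cite{Cav24} is the following.

\begin{theorem-no-number}[Cavallucci]
Suppose that $\X$ is proper, geodesic, line-convex and Gromov-hyperbolic, that $\Gamma<\Isom(\X)$ is discrete, non-elementary and virtually torsion-free, and that $h_{\textup{erg}}(\X;\Gamma)$ is finite. Then $\htop(\Gamma\backslash\Geod(\X),\bar\Phi_1)=\hcrit(\X;\Gamma)$.
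\end{theorem-no-number}

Here $h_{\textup{erg}}$ is a growth rate of covering numbers, associated with the so-called ergodic limit set of $\Gamma$. We will not need its definition, because we prove the theorem without that hypothesis, and without the one on torsion. We write $\hinv$ for the supremum of the entropies of the compact invariant sets.

\begin{theorem}\label{theo:main}
Let $\X$ be a proper, geodesic, line-convex, Gromov-hyperbolic space and let $\Gamma<\Isom(\X)$ be discrete and non-elementary. Then, in $[0,+\infty]$,
\[
\htop(\Gamma\backslash\Geod(\X),\bar\Phi_1)=\hinv(\Gamma\backslash\Geod(\X),\bar\Phi_1)=\hcrit(\X;\Gamma).
\]
\end{theorem}

The two curvature assumptions act separately. Hyperbolicity gives the lower bound.

\begin{theorem}\label{theo:lower}
If $\X$ is proper, geodesic and Gromov-hyperbolic, and $\Gamma<\Isom(\X)$ is discrete and non-elementary, then $\hinv(\Gamma\backslash\Geod(\X),\bar\Phi_1)\ge\hcrit(\X;\Gamma)$.
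\end{theorem}

For groups with arbitrary torsion this inequality was left open in the introduction of \cite{Cav24}, even for geodesically complete $\CAT(-1)$ spaces. Line-convexity gives the upper bound, and it cannot be omitted, by an example in \cite{Cav24}.

\begin{theorem}\label{theo:upper}
If $\X$ is proper and line-convex, and $\Gamma<\Isom(\X)$ is discrete, then $\htop(\Gamma\backslash\Geod(\X),\bar\Phi_1)\le\hcrit(\X;\Gamma)$.
\end{theorem}

In \cite{Cav24} the upper bound goes through the variational principle, Birkhoff's theorem, the Minkowski dimension of certain subsets of the limit set, and an auxiliary entropy on $\Geod(\X)$. Our proof is a single covering argument. We use a metric on $\Gamma\backslash\Geod(\X)$ in which the complement of a large compact set has small diameter. An orbit segment is then invisible before its first visit to that set and after its last one. Between these two visits, convexity shows that it is determined by one element of $\Gamma$, up to boundedly many choices. The excursions in between need not be examined.

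The lower bound in \cite{Cav24} rests on a version of the Bishop-Jones Theorem, and on a lifting argument which needs a positive systole. We concatenate elements of $\Gamma$ of length about $L$ and count the resulting geodesics directly. We do not need the concatenations to be distinct, nor the lifts to be unique: all ambiguities together cost a bounded factor per letter, which is negligible as $L\to+\infty$.

Several ingredients come from earlier work. The use of convexity to control a geodesic segment by its ends goes back to Manning \cite{Man79}. In the non-compact case, Liu and Liu \cite[\S3]{LL26} recently applied it to segments with both ends in a compact set, in order to bound the entropy of invariant measures. They obtain the equality with the critical exponent, when the latter is finite, for non-positively curved manifolds with a closed rank one geodesic. Theirs is the argument closest to our proof of Theorem \ref{theo:upper}; the first and last visits are what allows us to do without measures. Segments with both ends in a compact set also underlie the variational principle of Climenhaga, Thompson and Wang \cite{CTW26}, which applies to torsion-free quotients of geodesically complete $\CAT(-1)$ spaces. The role of metrics coming from the one-point compactification is known from Handel and Kitchens \cite{HK95} and Patr\~ao \cite{Pat10}. Finally, concatenating elements taken from a large annulus is the idea of Bishop and Jones \cite{BJ97}, developed in \cite{Pau97,Mer16,PPS15,Yan19}. Our Lemma \ref{lemma:aligned} is a form of Mercat's construction of a large contracting subset \cite{Mer16}, and Lemma \ref{lemma:chain} is a form of the classical local-to-global principle (see \cite[Chapter 5]{GdlH90} and \cite[Lemma 3.7]{Gou22}). We prove both.

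\subsection{Organization of the paper}
Sections \ref{sec:prelim}, \ref{sec:flow} and \ref{sec:entropy} fix the notation and list the standard facts that we use. Theorem \ref{theo:lower} is proved in Section \ref{sec:lower}. Theorems \ref{theo:upper} and \ref{theo:main} are proved in Section \ref{sec:upper}, whose main argument is independent of Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,\sfd)$ is a proper metric space, $x\in\X$ is a basepoint and $\Gamma<\Isom(\X)$ is discrete.

\subsection{Groups of isometries}
We write $|g|:=\sfd(x,gx)$. Discreteness means that
\[
N(R):=\#\{g\in\Gamma:|g|\le R\}
\]
is finite for every $R$. If $gx$ and $g'x$ lie in the same closed ball of radius $R$, then $|g^{-1}g'|\le 2R$. Hence
\begin{equation}\label{eq:ball}
\#\{g\in\Gamma:\sfd(gx,p)\le R\}\le N(2R)\qquad\text{for every }p\in\X.
\end{equation}
The \emph{exponent} of a subset $S\subseteq\Gamma$ is $h(S):=\lims_{R\to+\infty}\frac1R\log\#\{g\in S:|g|\le R\}$. Since the stabilizer of $x$ is finite, $h(\Gamma)=\hcrit(\X;\Gamma)$. The following properties are immediate; for the last one, write a ball of radius $R$ as a union of at most $R+1$ annuli.
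\begin{itemize}
\item[(E1)] $h(fS)=h(S)$ for every $f\in\Gamma$.
\item[(E2)] If an infinite set is a finite union of subsets, then one of these is infinite and has the same exponent as the union.
\item[(E3)] If $S$ is infinite and $S_L:=\{g\in S:L\le|g|<L+1\}$ for integers $L\ge0$, then $h(S)=\lims_{L\to+\infty}\frac1L\log\#S_L$.
\end{itemize}

\subsection{Gromov-hyperbolic spaces}
The Gromov product $(p,q)_w:=\frac12(\sfd(p,w)+\sfd(q,w)-\sfd(p,q))$ is non-negative, is $1$-Lipschitz in $p$ and in $q$, and satisfies $(p,q)_w+(p,w)_q=\sfd(q,w)$. The space $\X$ is \emph{$\delta$-hyperbolic} if, for all $p,q,v,w\in\X$,
\begin{equation}\label{eq:hyp}
(p,q)_w\ge\min\{(p,v)_w,(v,q)_w\}-\delta.
\end{equation}
Expanding the products, this reads
\begin{equation}\label{eq:four}
\sfd(p,q)+\sfd(v,w)\le\max\{\sfd(p,v)+\sfd(q,w),\ \sfd(p,w)+\sfd(q,v)\}+2\delta.
\end{equation}
Suppose that $\X$ is geodesic and $\delta$-hyperbolic, with Gromov boundary $\partial\X$. The limit set of $\Gamma$ consists of the accumulation points of $\Gamma x$ in $\partial\X$, and $\Gamma$ is \emph{non-elementary} if there are at least three of them. We use two classical facts.
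\begin{itemize}
\item[(H1)] The space $\overline\X:=\X\cup\partial\X$ is compact and metrizable, and the isometries of $\X$ extend to homeomorphisms of it. If $u_n,v_n\in\X$ converge to $\xi,\eta\in\overline\X$ respectively and $(u_n,v_n)_x\to+\infty$, then $\xi=\eta$. See \cite[\S III.H.3]{BH99}.
\item[(H2)] A discrete, non-elementary group fixes no point of $\overline\X$. Indeed its orbits in $\X$ are unbounded, and every non-empty, closed, invariant subset of $\partial\X$ contains the limit set \cite[Th\'eor\`eme 5.1]{Coo93}.
\end{itemize}

\section{Geodesic flow}\label{sec:flow}

The set $\Geod(\X)$ of isometric embeddings $\R\to\X$ carries the topology of uniform convergence on compact sets. Since $\sfd(\gamma(s),\gamma'(s))\le\sfd(\gamma(0),\gamma'(0))+2|s|$, the formula
\[
\sfD(\gamma,\gamma'):=\sup_{s\in\R}e^{-|s|}\,\sfd(\gamma(s),\gamma'(s))
\]
defines a metric inducing this topology; it is one of the metrics used in \cite{Cav24}. By the Arzel\`a-Ascoli Theorem, the sets
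\[
G_R:=\{\gamma\in\Geod(\X):\sfd(x,\gamma(0))\le R\}
\]
are compact. The group $\Gamma$ preserves $\sfD$ and commutes with $\Phi_t$. We abbreviate
\[
\Y:=\Gamma\backslash\Geod(\X),\qquad T:=\bar\Phi_1,
\]
and we call $\gamma$ a \emph{lift} of its class $[\gamma]\in\Y$. As $\sfD(\gamma,g\gamma')\ge\sfd(\gamma(0),g\gamma'(0))$ and $\Gamma$ is discrete, the minimum in
\[
\bar\sfD([\gamma],[\gamma']):=\min_{g\in\Gamma}\sfD(\gamma,g\gamma')
\]
exists. So $\bar\sfD$ is a metric, and it induces the quotient topology of $\Y$. The function
\[
\ell\colon\Y\to[0,+\infty),\qquad\ell([\gamma]):=\sfd(\gamma(0),\Gamma x),
\]
is $1$-Lipschitz for $\bar\sfD$. The set $\{\ell\le R\}$ is the projection of $G_R$, so it is compact. In particular $\Y$ is locally compact and separable, and for every $\tau\ge0$ the set
\[
K_\tau:=\{y\in\Y:\ell(\bar\Phi_ty)\le\tau\text{ for all }t\in\R\}
\]
is compact and $T$-invariant.

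\section{Topological entropy}\label{sec:entropy}

Let $\rho$ be a metric inducing the topology of $\Y$, and put $\rho^n(y,y'):=\max_{0\le k<n}\rho(T^ky,T^ky')$. For a compact set $K\subseteq\Y$, let $\Cov_{\rho^n}(K,r)$ be the least cardinality of a set $Z\subseteq K$ such that every point of $K$ is at $\rho^n$-distance at most $r$ from $Z$. As in \cite{HK95,Cav24}, we define
\[
h_\rho(K):=\lim_{r\to0}\lims_{n\to+\infty}\frac1n\log\Cov_{\rho^n}(K,r),
\qquad
\htop(\Y,T):=\inf_\rho\,\sup_K\,h_\rho(K).
\]
If $T(K)=K$, then $h_\rho(K)$ does not depend on $\rho$, because any two such metrics are uniformly equivalent on $K$. We denote it by $\htop(K,T)$, and we let $\hinv(\Y,T)$ be its supremum over all compact invariant sets. By definition,
\begin{equation}\label{eq:inv}
\hinv(\Y,T)\le\htop(\Y,T).
\end{equation}
By \cite{HK95}, for a homeomorphism of a locally compact, separable, metrizable space, $\htop$ is also the supremum of the Kolmogorov-Sinai entropies of the ergodic invariant probability measures. Our proofs do not use this; see also Remark \ref{rmk:measures}.

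\section{The proof of Theorem \ref{theo:lower}}\label{sec:lower}

In this section $\X$ is geodesic and $\delta$-hyperbolic, and $\Gamma$ is non-elementary. We say that $S\subseteq\Gamma$ is \emph{$C$-aligned} if
\[
(a^{-1}x,bx)_x\le C\qquad\text{for all }a,b\in S.
\]
The proof has three steps. We find an aligned set of full exponent, we associate a geodesic line with every word in its long elements, and we bound the number of words whose lines project into the same dynamical ball.

\begin{lemma}\label{lemma:aligned}
There exist $C\ge0$ and an infinite $C$-aligned set $S\subseteq\Gamma$ with $h(S)=\hcrit(\X;\Gamma)$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\overline\X$. By (H2) there is $f\in\Gamma$ with $f\xi\ne\eta$. By (H1) there are open neighbourhoods $U$ of $\xi$ and $V$ of $\eta$, and a constant $C_0$, such that $(v,fu)_x\le C_0$ for all $u\in U\cap\X$ and $v\in V\cap\X$. Put
\[
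\Gamma_{U,V}:=\{g\in\Gamma:gx\in U,\ g^{-1}x\in V\}.
\]
The set $f\Gamma_{U,V}$ is $(C_0+|f|)$-aligned. Indeed, for $g,g'\in\Gamma_{U,V}$ we have $\sfd((fg)^{-1}x,g^{-1}x)=|f|$, so
\[
((fg)^{-1}x,fg'x)_x\le(g^{-1}x,fg'x)_x+|f|\le C_0+|f|.
\]
Finitely many of the sets $U\times V$ cover the compact space $\overline\X\times\overline\X$, and the corresponding sets $\Gamma_{U,V}$ cover $\Gamma$. By (E2) one of them is infinite and has exponent $h(\Gamma)$. By (E1) its translate $S:=f\Gamma_{U,V}$ is as required.
\end{proof}

We fix such $C$ and $S$, and we set
\[
c:=\lceil 2C+6\delta+2\rceil,\qquad M:=N(4c+2).
\]
It is essential that these constants do not depend on the integer $L$ below.

\begin{lemma}\label{lemma:chain}
Let $L>c$ be an integer, and let $(x_i)_{i\in\Z}$ be points of $\X$ such that $L\le\sfd(x_i,x_{i+1})\le L+1$ and $(x_{i-1},x_{i+1})_{x_i}\le C$ for all $i$. Then there are $\gamma\in\Geod(\X)$ and integers $(t_i)_{i\in\Z}$ such that, for all $i$,
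\begin{equation}\label{eq:track}
t_0=0,\qquad|t_{i+1}-t_i-L|\le c,\qquad\sfd(\gamma(t_i),x_i)\le c.
\end{equation}
\end{lemma}

\begin{proof}
Put $C':=C+2\delta$, so that $L>c\ge2C'+2\delta+2$. We first show, by induction on $k-j$, that
\begin{equation}\label{eq:chain}
(x_j,x_k)_{x_i}\le C'\qquad\text{whenever }j\le i\le k.
\end{equation}
The product vanishes if $i\in\{j,k\}$, so let $j<i<k$. The inductive hypothesis gives
\[
(x_j,x_{i-1})_{x_i}=\sfd(x_{i-1},x_i)-(x_j,x_i)_{x_{i-1}}\ge L-C'>C',
\]
and symmetrically $(x_k,x_{i+1})_{x_i}>C'$. On the other hand, applying \eqref{eq:hyp} twice,
\[
\min\{(x_{i-1},x_j)_{x_i},\ (x_j,x_k)_{x_i},\ (x_k,x_{i+1})_{x_i}\}\le(x_{i-1},x_{i+1})_{x_i}+2\delta\le C'.
\]
So the minimum is the middle term, and \eqref{eq:chain} follows.

Now fix $m\ge1$. Let $\sigma\colon[0,\sfd(p,q)]\to\X$ be a geodesic from $p:=x_{-m}$ to $q:=x_m$, and put $u_i:=\sfd(p,x_i)$ for $|i|\le m$. By \eqref{eq:chain}, for $-m\le i<m$,
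\[
u_{i+1}-u_i=\sfd(x_i,x_{i+1})-2(p,x_{i+1})_{x_i}\in[L-2C',L+1].
\]
In particular $0=u_{-m}<\dots<u_m=\sfd(p,q)$. We apply \eqref{eq:four} with $v=x_i$ and $w=\sigma(u_i)$. The two sums in the maximum equal $\sfd(p,q)$ and $\sfd(p,q)+2(p,q)_{x_i}$, so \eqref{eq:chain} gives
\[
\sfd(x_i,\sigma(u_i))\le2C'+2\delta.
\]
Therefore the segment $\gamma_m:=\sigma(\cdot+\lfloor u_0\rfloor)$ and the integers $t_i^m:=\lfloor u_i\rfloor-\lfloor u_0\rfloor$ satisfy \eqref{eq:track} for the indices between $-m$ and $m$. The domain of $\gamma_m$ contains $[-m,m]$, and for each $i$ the integers $t_i^m$ take finitely many values. By the Arzel\`a-Ascoli Theorem and a diagonal argument, along a subsequence $\gamma_m$ converges to a geodesic line and each $t_i^m$ is eventually constant. The limits satisfy \eqref{eq:track}.
\end{proof}

\begin{prop}\label{prop:count}
For every integer $L>c$ with $S_L\neq\emptyset$,
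\[
\htop(K_{L+2c},T)\ge\frac{\log\#S_L-\log\big((2c+1)M^2\big)}{L+c}.
\]
\end{prop}

\begin{proof}
Put $K:=K_{L+2c}$. For $y\in\Y$ with lift $\beta$, consider the set
\[
F(y):=\{g^{-1}g':\ g,g'\in\Gamma,\ \ \sfd(gx,\beta(0))\le2c+1,\ \ \sfd(g'x,\beta(L))\le2c+1\}.
\]
It does not depend on the lift, and $\#F(y)\le M^2$ by \eqref{eq:ball}.

Let $n\ge1$ and let $w=(a_0,\dots,a_{n-1})\in(S_L)^n$. Extend $w$ periodically to $\Z$, and define $g_i\in\Gamma$ by $g_0=\mathrm{id}$ and $g_{i+1}=g_ia_i$. The points $x_i:=g_ix$ satisfy
\[
\sfd(x_i,x_{i+1})=|a_i|,\qquad(x_{i-1},x_{i+1})_{x_i}=(a_{i-1}^{-1}x,a_ix)_x\le C.
\]
Lemma \ref{lemma:chain} gives a line $\gamma$ and times $t_i$, which we fix for each $w$. The intervals $[t_i,t_{i+1}]$ cover $\R$ and have length at most $L+c$, so $[\gamma]\in K$.

Choose $Z\subseteq K$ realizing $\Cov_{\bar\sfD^{n(L+c)}}(K,e^{-L})$, and for each $w$ choose $z\in Z$ with $\bar\sfD^{n(L+c)}([\gamma],z)\le e^{-L}$. We claim that
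\begin{equation}\label{eq:decode}
a_i\in F(T^{t_i}z)\qquad\text{for }0\le i<n.
\end{equation}
Indeed $0\le t_i<n(L+c)$, so $T^{t_i}z$ has a lift $\beta$ with $\sfD(\Phi_{t_i}\gamma,\beta)\le e^{-L}$. By the definition of $\sfD$, both $\sfd(\gamma(t_i),\beta(0))$ and $\sfd(\gamma(t_i+L),\beta(L))$ are at most $1$. Then \eqref{eq:track} gives
\[
\sfd(g_ix,\beta(0))\le c+1,\qquad\sfd(g_{i+1}x,\beta(L))\le2c+1.
\]
Since $a_i=g_i^{-1}g_{i+1}$, this proves \eqref{eq:decode}.

As $w$ varies, the tuple $(z,t_0,\dots,t_{n-1})$ takes at most $\#Z\cdot(2c+1)^n$ values, by \eqref{eq:track}. Each value comes from at most $M^{2n}$ words, by \eqref{eq:decode}. Thus
\[
(\#S_L)^n\le\Cov_{\bar\sfD^{n(L+c)}}(K,e^{-L})\cdot\big((2c+1)M^2\big)^n.
\]
Take logarithms, divide by $n(L+c)$ and let $n\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
The constants $c$ and $M$ do not depend on $L$. So Proposition \ref{prop:count}, (E3) and Lemma \ref{lemma:aligned} give
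\[
\hinv(\Y,T)\ge\lims_{L\to+\infty}\frac{\log\#S_L}{L}=h(S)=\hcrit(\X;\Gamma).\qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{theo:upper} and \ref{theo:main}}\label{sec:upper}

In this section $\X$ is line-convex and $\Gamma$ is any discrete group of isometries. For $\gamma,\gamma'\in\Geod(\X)$, the function
\[
t\mapsto\sfD(\Phi_t\gamma,\Phi_t\gamma')=\sup_{s\in\R}e^{-|s|}\,\sfd(\gamma(t+s),\gamma'(t+s))
\]
is a supremum of convex functions, so it is convex. Hence, for $p\le t\le q$,
\begin{equation}\label{eq:convex}
\sfD(\Phi_t\gamma,\Phi_t\gamma')\le\max\{\sfD(\Phi_p\gamma,\Phi_p\gamma'),\ \sfD(\Phi_q\gamma,\Phi_q\gamma')\}.
\end{equation}
Since $\htop$ is an infimum over metrics, it is enough to bound the entropy for one of them. We take the following standard metrization of the one-point compactification (compare \cite{Mand89}).

\begin{lemma}\label{lemma:metric}
The formula $\rho(y,y'):=\min\{\bar\sfD(y,y'),\ e^{-\ell(y)}+e^{-\ell(y')}\}$ defines a metric inducing the topology of $\Y$.
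\end{lemma}

\begin{proof}
The function $e^{-\ell}$ is positive and $1$-Lipschitz for $\bar\sfD$. Consider the sum $\rho(y,y')+\rho(y',y'')$. If both minima are attained by $\bar\sfD$, it is at least $\bar\sfD(y,y'')$. Otherwise it is at least $e^{-\ell(y)}+e^{-\ell(y'')}$, by the Lipschitz property. This is the triangle inequality, and the other axioms are clear. The balls of center $y$ and radius less than $e^{-\ell(y)}$ are the same for $\rho$ and for $\bar\sfD$, so the topologies agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Let $0<r<1$ and define $R$ by $2e^{-R}=r$. Then
\begin{equation}\label{eq:far}
\rho(y,y')\le r\qquad\text{whenever }\ell(y)>R\text{ and }\ell(y')>R.
\end{equation}
Cover the compact set $G_R$ by subsets $W_1,\dots,W_m\subseteq G_R$ of $\sfD$-diameter at most $r$.

Given $n\ge1$, we assign a label to each $y\in\Y$. If $\ell(T^ky)>R$ for all $0\le k<n$, the label is $\emptyset$. Otherwise, let $p$ and $q$ be the first and the last $k\in\{0,\dots,n-1\}$ with $\ell(T^ky)\le R$. Choose a lift $\gamma$ of $y$, indices $i,j$ and an element $g\in\Gamma$ such that
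\[
\Phi_p\gamma\in W_i,\qquad\Phi_q\gamma\in gW_j,
\]
and give $y$ the label $(p,q,i,j,g)$. Since
\[
|g|\le\sfd(x,\gamma(p))+(q-p)+\sfd(\gamma(q),gx)\le n+2R,
\]
there are at most $1+n^2m^2N(n+2R)$ labels.

Two points $y,y'$ with the same label satisfy $\rho^n(y,y')\le r$. For the label $\emptyset$ this follows from \eqref{eq:far}. For the label $(p,q,i,j,g)$, let $\gamma,\gamma'$ be the chosen lifts and let $0\le k<n$. If $k<p$ or $k>q$, then $\rho(T^ky,T^ky')\le r$ by \eqref{eq:far}. If $p\le k\le q$, then
\[
\rho(T^ky,T^ky')\le\sfD(\Phi_k\gamma,\Phi_k\gamma')\le r
\]
by \eqref{eq:convex}, because $W_i$ and $gW_j$ have diameter at most $r$.

Given a compact set $K\subseteq\Y$, we pick one point of $K$ for each label that occurs in $K$, and we obtain
\[
\Cov_{\rho^n}(K,r)\le1+n^2m^2N(n+2R).
\]
As $m$ and $R$ do not depend on $n$, this gives $h_\rho(K)\le\hcrit(\X;\Gamma)$ for every $K$. By Lemma \ref{lemma:metric} we conclude that $\htop(\Y,T)\le\hcrit(\X;\Gamma)$.
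\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Theorem \ref{theo:lower}, inequality \eqref{eq:inv} and Theorem \ref{theo:upper} give
\[
\hcrit(\X;\Gamma)\le\hinv(\Y,T)\le\htop(\Y,T)\le\hcrit(\X;\Gamma).\qedhere
\]
\end{proof}

\begin{obs}\label{rmk:measures}
If one prefers to define the topological entropy as the supremum of the entropies $h_\mu$ of the ergodic invariant probability measures, Theorem \ref{theo:main} follows from the variational principle for homeomorphisms of \emph{compact} metric spaces \cite[\S8.2]{Wal82}, without \cite{HK95}. Applied to the compact invariant sets, it gives $\hinv(\Y,T)\le\sup_\mu h_\mu$. For the upper bound, extend $\rho$ and $T$ to the one-point compactification $\Y^+$ by $\rho(y,\infty):=e^{-\ell(y)}$ and $T\infty:=\infty$, and give the point $\infty$ the label $\emptyset$. The same count shows that $\htop(\Y^+,T)\le\hcrit(\X;\Gamma)$. Every invariant probability measure on $\Y$ is also one on $\Y^+$, so $\sup_\mu h_\mu\le\hcrit(\X;\Gamma)$.
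\end{obs}

\end{document}
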